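# Continuous rounding and the topology of spaces of designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical $t$-designs with $N$ points form a subspace of $(S^d)^N$, which Bondarenko, Radchenko and Viazovska showed to be nonempty for $N\ge Ct^d$. We prove that every $k$-parameter family of configurations can be deformed into this subspace when $N\ge C(k+1)t^d$, and that this range is sharp up to the constant. The resulting family is unique up to homotopy after one fixed design of size $O((k+1)t^d)$ is adjoined. No points need be adjoined for designs which are well separated or have small covering radius; in particular, all such designs lie in one path component. The main theorems hold on every closed connected oriented Riemannian manifold of dimension at least two. On a flat torus they describe the ground states of stealthy potentials for small $\chi$, uniformly in the size of the system.

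Let $M$ be a closed connected oriented Riemannian manifold of dimension $d\ge2$, with normalized volume $\mu$ and Laplacian $\Delta\ge0$. For $L\ge1$, let $E=E_L$ be the span of the real eigenfunctions with eigenvalues in $(0,L^2]$. The space of *$L$-designs* with $N$ points is
$$
\operatorname{Des}^N_L=\Big\{x\in M^N\ \Big|\ \sum_i P(x_i)=0\text{ for all }P\in E\Big\}.
$$
For $M=S^d$ and $L^2=t(t+d-1)$, its elements are the spherical $t$-designs of [DGS], with labelled points and with repetitions allowed. For a flat torus, they are the "stealthy" ground states of statistical physics.

The simplest case is that of spherical $1$-designs, which are closed equilateral polygons. Morse theory for $|\sum x_i|^2$ shows that their inclusion in $(S^d)^N$ is a homotopy equivalence up to dimension roughly $dN/2$ (cf. [FS]). The designs for the first eigenspace of a projective space come from unit norm tight frames. Connectedness of spaces of such frames was the frame homotopy conjecture [DS]. It was proved in [CMS] and extended in [NS, CNS], by methods which depend on the equations being quadratic.

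For general $t$, existence is well understood. Bondarenko, Radchenko and Viazovska [BRV1] proved the Korevaar–Meyers conjecture that spherical $t$-designs exist for all $N\ge Ct^d$, and in [BRV2] they found well separated ones. Gariboldi and Gigante [GG] proved that
$$
\operatorname{Des}^N_L\ne\emptyset\quad\text{for all }N\ge C(M)L^d. \tag{1}
$$
Deformations have been studied locally, through Bannai's rigid designs [Ba, Ka] and, for tori, in [Ma]. The global question was raised for tori by Torquato, Zhang and Stillinger [TZS, §I]. They expect connectedness when the fraction $\chi$ of constrained degrees of freedom is small, and they pose the problem of quantifying the topology as a function of $\chi$.

We shall compare $\operatorname{Des}^N_L$ with $M^N$, much as Segal [Se] compared rational functions with continuous maps. We determine the order of the range in which the topology of $M^N$ is carried by designs: it is $N/L^d$, that is, $1/\chi$. Within this range, any additional topology disappears after a single stabilization. The new tool is a version of the Beck–Fiala rounding theorem with continuous parameters. The question which remains without stabilization is stated at the end.

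We first fix notation. The letters $c,C$ denote positive constants which depend only on $M$ and may change from line to line. Points are counted with multiplicity, and $\nu_x=\sum_i\delta_{x_i}$. Integrals are taken with respect to $\mu$, and complexes are finite simplicial complexes. We have $\mu(B(p,r))\le Cr^d$, and $\mu(B(p,r))\ge cr^d$ for $r\le 1+\operatorname{diam}M$. An *$r$-net* is a maximal $r$-separated set $Q$. It satisfies
$$
\sum_{q\in Q}\big(1+\operatorname{dist}(p,q)/r\big)^{-d-1}\le C\quad\text{for all }p .
$$

For $f\in C_c^\infty(0,\infty)$ and $s>0$, let $K^f_s$ be the kernel of $f(\Delta/s^2)$. It has integral zero in each variable. By [GM, Lemma 4.1], for $0\le\alpha,\beta\le2$,
$$
|\nabla_p^\alpha\nabla_q^\beta K^f_s(p,q)|\le C_f\,s^{d+\alpha+\beta}\big(1+s\operatorname{dist}(p,q)\big)^{-2d-2}. \tag{2}
$$
Fix $g\in C_c^\infty(\frac14,4)$ with $\sum_{j\in\mathbb Z}g(4^j\lambda)=1$ for $\lambda>0$, and put $G_s=g(\Delta/s^2)$.

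A design is roughly equidistributed at the scale $1/L$. This is known for spheres [Yu, Re] and in the Euclidean setting [GL]. We include a proof for general $M$.

**Proposition 1.** *There is $R=R(M)\ge1$ such that, for every $x\in\operatorname{Des}^N_L$, each ball of radius $R/L$ contains between $cN/L^d$ and $CN/L^d$ of the points $x_i$.*

*Proof.* Let $r=R_0/L$ with $R_0\ge1$, and let $D$ be the largest number of points in a ball of radius $r$. Take a $(1/r)$-Lipschitz function $\varphi:M\to[0,1]$ equal to $1$ on $B(p,r)$ and to $0$ outside $B(p,2r)$. For $s\ge L$, (2) gives
$$
|G_s\varphi(q)|\le C(sr)^{-1}\big(1+\operatorname{dist}(p,q)/r\big)^{-d-1}.
$$
Indeed, for $\operatorname{dist}(p,q)\le4r$ we use the Lipschitz bound and the vanishing integral of the kernel. Otherwise we use the decay of the kernel.

The function $\varphi-\int\varphi-\sum_{j\ge0}G_{2^jL}\varphi$ belongs to $E$. Summing it over the design, and grouping the points by means of an $r$-net, we obtain
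$$
\Big|\nu_x(\varphi)-N\int\varphi\Big|\le CD/R_0,
$$
with $C$ independent of $R_0$. For large $R_0$ this gives $D\le CNr^d$. If $r\le\operatorname{diam}M$, it then gives $\nu_x(\varphi)\ge(c-C/R_0)Nr^d$. If $r>\operatorname{diam}M$, the ball contains all $N\ge N/L^d$ points. Fix a large $R_0$ and put $R=2R_0$. ∎

Our main result is the following. The *covering radius* of $x$ is $\max_p\min_i\operatorname{dist}(p,x_i)$.

**Theorem 2.** *There are positive constants $a,c,C$, depending only on $M$, such that the following hold for all $L\ge1$ and all integers $k\ge0$.*

*(i) If $N\ge C(k+1)L^d$, every map from a complex of dimension at most $k$ to $M^N$ is homotopic to a map into $\operatorname{Des}^N_L$. This conclusion is false if $L\ge C$ and $k\ge CN/L^d$.*

*(ii) Let $X$ be a complex of dimension less than $k$, and let $f_0,f_1:X\to\operatorname{Des}^N_L$ be homotopic in $M^N$. They are homotopic in $\operatorname{Des}^N_L$ if all their values have covering radius at most $c(k+1)^{-1/d}/L$. The same holds if all their values are $aL$-designs and $N\ge C(k+1)L^d$.*

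*(iii) For every $N_0\ge C(k+1)L^d$ there is a design $y\in\operatorname{Des}^{N_0}_L$ with the following property. For any $N$, any complex $X$ of dimension less than $k$, and any $f_0,f_1:X\to\operatorname{Des}^N_L$ which are homotopic in $M^N$, the maps $(f_0,y)$ and $(f_1,y)$ are homotopic in $\operatorname{Des}^{N+N_0}_L$.*

For $k=1$, part (iii) says that any two designs of the same size can be joined by a path of designs once a fixed design with $O(L^d)$ points is adjoined. By Proposition 1, no design has smaller order than this.

We deduce Theorem 2 from a relative statement, which involves two constants $c_0\le\frac14$ and $C_0$. Let $0<\theta\le1$. For $x\in M^N$, let $\Omega(x)$ be the set of $p\in M$ such that $B(p,c_0\theta/L)$ contains at least $C_0(k+1)$ of the $x_i$. Call $x$ *$(k,\theta)$-ample* if
$$
\int_{\Omega(x)}|\nabla P|\ \ge\ \theta\int|\nabla P|\quad\text{for all }P\in E .
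$$

**Theorem 3.** *There are constants $c_0,C_0,C$, depending only on $M$, with the following property. Let $N\ge C(k+1)(L/\theta)^d$, let $K$ be a complex of dimension at most $k$, and let $A$ be a subcomplex. Suppose that $f:K\to M^N$ sends each point of $A$ to a $(k,\theta)$-ample $L$-design. Then $f$ is homotopic, relative to $A$, to a map into $\operatorname{Des}^N_L$. Near the image of this map, $\operatorname{Des}^N_L$ is a submanifold transverse to each diagonal $x_i=x_j$.*

The diagonals have codimension $d\ge2$. Hence, if a path supplied by Theorem 3 joins two designs with distinct points, it can be perturbed so that the points stay distinct.

*Proof of Theorem 2.* Take $\theta=1$ and $a=R/c_0$. The first assertion of (i) is the case $A=\emptyset$.

For the second, we may assume that $\operatorname{Des}^N_L\neq\emptyset$. By Proposition 1 there is an integer $l\le CN/L^d$ such that no design has $l$ coincident points. For large $L$ we have $l\le N$. Thus $\operatorname{Des}^N_L$ misses the closed submanifold $Z=\{x_1=\dots=x_l=p\}$. The submanifold $M^l\times\{\text{point}\}$ has intersection number $\pm1$ with $Z$. So its homology class, of degree $dl$, does not come from $\operatorname{Des}^N_L$.

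For (ii), take $K=X\times[0,1]$ and $A=X\times\{0,1\}$. Under the first hypothesis, with $c$ small, comparison of volumes shows both that $\Omega(x)=M$ for every value $x$ and that $N$ is as large as Theorem 3 requires. Under the second hypothesis, $\Omega(x)=M$ by Proposition 1 applied to $aL$.

For (iii), let $y$ be an $aL$-design with $N_0$ points, which exists by (1). Then $\Omega(x,y)=M$ for every $x$, and we argue as in (ii). ∎

Theorem 3 is proved by first deforming $f$ to a family of approximate designs and then correcting the error. In the first step only a few points may be in transit at any parameter value, and the points which have already moved must be evenly distributed. The next lemma arranges this. When $K$ is a point it is, up to constants, the theorem of Beck and Fiala [BF], and we follow their scheme of discarding light rows. To make their choices continuous, we use the connectivity of the skeleta of a polytope.

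**Lemma 4.** *Let $K$ be a complex of dimension at most $k$. Let $b_r=(b_{r1},\dots,b_{rN}):K\to\mathbb R^N$ be finitely many continuous maps with $\sum_r|b_{ri}|\le1$ for each $i$. Let $\sigma:K\to[0,1]^N$ be piecewise linear. Then there is a piecewise linear $\tau:K\to[0,1]^N$ such that, for every $u\in K$:*

*(a) $\tau_i(u)=\sigma_i(u)$ whenever $\sigma_i(u)\in\{0,1\}$;*

*(b) at most $2k+1$ of the $\tau_i(u)$ lie in $(0,1)$;*

*(c) $|b_r(u)\cdot(\tau(u)-\sigma(u))|\le3$ for every $r$.*

*Proof.* We may assume that $N>2k+1$. Starting with $\tau^N=\sigma$, we construct piecewise linear maps $\tau^j$ into the $j$-skeleton of the cube, and we finish with $\tau=\tau^{2k+1}$.

Suppose that $\tau^j$ is given, with $j\ge2k+2$. Let $F$ be a closed $j$-face, with set of free coordinates $I$. Define the *weight* of the row $r$ to be $W_r(u)=\sum_{i\in I}|b_{ri}(u)|$. We shall construct $\tau^{j-1}:(\tau^j)^{-1}(F)\to\partial F$, equal to $\tau^j$ on $(\tau^j)^{-1}(\partial F)$, such that
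$$
|b_r(u)\cdot(\tau^{j-1}(u)-\tau^j(u))|\le\frac1{2N}\quad\text{whenever }W_r(u)\ge\tfrac52 . \tag{3}
$$
These maps, for the various $F$, fit together with $\tau^j$ on the preimage of the $(j-1)$-skeleton.

Put $\gamma=1/(2N(k+1))$. Triangulate the pair $\big((\tau^j)^{-1}(F),(\tau^j)^{-1}(\partial F)\big)$ so finely that all the functions $W_r$ and $u\mapsto b_r(u)\cdot(v-\tau^j(u))$, for $v\in F$, vary by less than $\gamma$ on each simplex. For a simplex $S$, choose $u_S\in S$, and let $H(S)$ be the set of rows with $W_r\ge2$ throughout $S$. Since $\sum_rW_r\le j$, we have $|H(S)|\le j/2$. Define the nonempty polytope
$$
\Pi(S)=\big\{v\in F\ \big|\ |b_r(u_S)\cdot(v-\tau^j(u_S))|\le\gamma\dim S\ \text{ for all }r\in H(S)\big\}.
$$
If $S'$ is a proper face of $S$, then $H(S)\subset H(S')$, and so $\Pi(S')\subset\Pi(S)$. Also $\tau^j(S)\subset\Pi(S)$.

The set $\Pi(S)\cap\partial F$ is a union of faces of $\Pi(S)$. A point of $\Pi(S)$ in the interior of $F$ can be moved slightly, within $\Pi(S)$, in every direction which is tangent to $F$ and orthogonal to the $b_r(u_S)$, $r\in H(S)$. These directions form a vector space of dimension at least $j/2\ge k+1$. Such a point therefore lies in no face of $\Pi(S)$ of dimension at most $k$. Hence $\Pi(S)\cap\partial F$ contains the $k$-skeleton of $\Pi(S)$, so it is nonempty and $(k-1)$-connected.

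We can now extend $\tau^{j-1}$ piecewise linearly from $(\tau^j)^{-1}(\partial F)$, one simplex at a time, sending $S$ into $\Pi(S)\cap\partial F$. If $u\in S$ and $W_r(u)\ge\frac52$, then $r\in H(S)$, and the left side of (3) is at most $(k+1)\gamma$. This proves (3).

Properties (a) and (b) hold by construction. For (c), fix $u$ and $r$. While the weight of $r$ on the fractional coordinates is at least $\frac52$, each step changes $b_r(u)\cdot\tau^j(u)$ by at most $1/(2N)$. Once the weight is less than $\frac52$, all later steps together change it by less than $\frac52$, because only those fractional coordinates can still move. ∎

We measure the error of an approximate design by the dual norm
$$
\|\nu\|=\sup\Big\{|\nu(P)|\ \Big|\ P\in E,\ L^{d-1}\int|\nabla P|\le1\Big\}
$$
on $E^*$, which we also apply to signed measures. Put $P^\sharp(p)=\sup_{B(p,2/L)}|\nabla^2P|$.

**Lemma 5.** *(a) For $P\in E$,*
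$$
\int P^\sharp\le CL\int|\nabla P|,\qquad \sup|\nabla P|\le CL^d\int|\nabla P| .
$$

*(b) There are finitely many continuous functions $\varphi_r$ on $M$, with $\sum_r|\varphi_r|\le1$, such that $\|\nu\|\le C\max_r|\nu(\varphi_r)|$ for every signed measure $\nu$.*

*Proof.* Put $s_j=2^{-j}L$ and $P_j=G_{s_j}P$. Then $P=\sum_{j\ge0}P_j$, and the sum is finite. With $f(\lambda)=g(\lambda)/\lambda$ we have $P_j=s_j^{-2}f(\Delta/s_j^2)\Delta P$. Integration by parts and (2) give
$$
\int|P_j|\le Cs_j^{-1}\int|\nabla P| . \tag{4}
$$
Choose $\tilde g\in C_c^\infty(0,\infty)$ equal to $1$ on the support of $g$, and put $K_j=K^{\tilde g}_{s_j}$. This kernel reproduces $P_j$. Since $s_j\le L$, (2) gives $\int P_j^\sharp\le Cs_j^2\int|P_j|$ and $\sup|\nabla P_j|\le Cs_j^{d+1}\int|P_j|$. Using (4) and summing over $j$ proves (a).

For (b), let $u_j(p)=\nu(K_j(p,\cdot))$, so that $\nu(P_j)=\int u_jP_j$. Applying (2) to a function equal to $1$ on the support of $\tilde g$, we get $\sup|\nabla u_j|\le Cs_j\sup|u_j|$. Hence $\sup|u_j|\le2\max_{Q_j}|u_j|$, where $Q_j$ is a $(c/s_j)$-net with $c$ small. For the finitely many $j\geq 0$ with $K_j\ne0$, and for $p\in Q_j$, put
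$$
\varphi_{j,p}=c'\,2^{-j/2}s_j^{-d}K_j(p,\cdot).
$$
By (2), $\sum|\varphi_{j,p}|\le1$ if $c'$ is small. By (4),
$$
|\nu(P)|\le C\sum_{j\ge0}2^{-j(d-3/2)}\cdot\max_{j,p}|\nu(\varphi_{j,p})|\cdot L^{d-1}\int|\nabla P| .
$$
The series converges because $d\ge2$. ∎

*Proof of Theorem 3.* We may assume that $E\ne0$. Put $\delta=c_0\theta$ and $\varepsilon=\delta/L$, and let $Q$ be an $\varepsilon$-net. No point lies in more than $\kappa=\kappa(M)$ of the balls $B(q,3\varepsilon)$, $q\in Q$. Set $C_0=32\kappa$. Choose continuous functions $\psi_q:M\to[0,1]$ equal to $1$ on $B(q,2\varepsilon)$ and to $0$ outside $B(q,3\varepsilon)$.

Apply (1) and Proposition 1 with $R/\varepsilon$ in place of $L$. If the constant in the hypothesis on $N$ is large enough in terms of $c_0$, we obtain $y\in\operatorname{Des}^N_L$ with at least $C_0(k+1)$ points in every ball of radius $\varepsilon$. The constants in the estimates below are independent of $c_0$, which will be taken small.

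*Step 1: approximate designs.* Triangulate $M$, and deform $f$ into the $k$-skeleton of the product cell structure on $M^N$. At each parameter value, all but at most $k$ coordinates are then vertices. Compose the $i$-th coordinate with a map homotopic to the identity which sends every vertex to $y_i$. We obtain a homotopy $(h_1,\dots,h_N):K\times[0,1]\to M^N$ from $f$ to a map $f'$ such that each $f'(u)$ differs from $y$ in at most $k$ coordinates. This homotopy need not be constant on $A$.

Choose a neighbourhood $U$ of $A$ such that, for each $u\in U$, we have $\|\nu_{f(u)}\|\le1$ and there is $u^*\in A$ with $\nu_{f(u)}(\psi_q)\ge\nu_{f(u^*)}(\psi_q)-1$ for all $q$. Let $s:K\to[0,1]$ be piecewise linear, equal to $0$ on $A$ and to $1$ outside $U$.

Let $\Psi$ be the family consisting of the functions $\varphi_r$ of Lemma 5 and the functions $\psi_q/\kappa$. Then $\sum_{\varphi\in\Psi}|\varphi|\le2$. Apply Lemma 4 with
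$$
\sigma=(s,\dots,s),\qquad b_{\varphi i}(u)=\tfrac14\big(\varphi(f'_i(u))-\varphi(f_i(u))\big),
$$
and define $z_i(u)=h_i(u,\tau_i(u))$. Since $\tau=0$ on $A$, the map $z$ is homotopic to $f$ relative to $A$. Each $\varphi\in\Psi$ satisfies $|\varphi|\le1$, so properties (b) and (c) of Lemma 4 give, at every $u$,
$$
\big|\nu_z(\varphi)-(1-s)\nu_f(\varphi)-s\,\nu_{f'}(\varphi)\big|\le2(2k+1)+12\le14(k+1). \tag{5}
$$
By Lemma 5(b), $\|\nu_{f'}\|=\|\nu_{f'}-\nu_y\|\le Ck$. Combining this with (5) and Lemma 5(b), we obtain
$$
\|\nu_{z(u)}\|\le\eta:=C_1(k+1)\quad\text{for all }u\in K. \tag{6}
$$

Put $n_q(u)=\nu_{z(u)}(\psi_q)$ and $Q(u)=\{q\mid n_q(u)\ge k+1\}$. We claim that $\Omega_u=\bigcup_{q\in Q(u)}B(q,\varepsilon)$ satisfies
$$
\int_{\Omega_u}|\nabla P|\ge\theta\int|\nabla P|\quad\text{for all }P\in E. \tag{7}
$$
If $s(u)\ge\frac12$, then (5) gives
$$
n_q(u)\ge\tfrac12(C_0-1)(k+1)-14\kappa(k+1)\ge k+1
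$$
for every $q$, so $\Omega_u=M$. If $s(u)<\frac12$, then $u\in U$, and the same inequality holds for every $q$ within distance $\varepsilon$ of a point of $\Omega(f(u^*))$. Thus $\Omega_u\supset\Omega(f(u^*))$, and (7) follows from ampleness.

*Step 2: the linearized equations.* The points $z_i$ may be very unevenly distributed, so we allow crowded points to move less. Define continuous functions $w_i:K\to(0,1]$ by
$$
w_i=\frac{k+1}\kappa\sum_{q\in Q}\frac{\psi_q(z_i)}{\max(n_q,k+1)} .
$$
Every function $\phi\ge0$ on $M$ satisfies
$$
\sum_{q\in Q(u)}\inf_{B(q,3\varepsilon)}\phi\ \le\ \frac\kappa{k+1}\sum_iw_i\phi(z_i)\ \le\ \sum_{q\in Q}\sup_{B(q,3\varepsilon)}\phi . \tag{8}
$$
Give the vector bundle $\bigoplus_iz_i^*TM$ over $K$ the norm $|v|_w=L\max_i|v_i|/w_i$. Define maps $\Phi$ and $T$ from this bundle to $E^*$ by
$$
\Phi(v)(P)=\sum_iP(\exp_{z_i}v_i),\qquad (Tv)(P)=\sum_i\langle\nabla P(z_i),v_i\rangle .
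$$
Write $m=(k+1)\delta^{-d}$.

We first prove a weighted form of the sampling inequality for gradients used in [BRV1, GG]. For $p\in B(q,\varepsilon)$ we have
$$
\inf_{B(q,3\varepsilon)}|\nabla P|\ge|\nabla P(p)|-4\varepsilon P^\sharp(p).
$$
Integrate over $\Omega_u$, and use (7) and Lemma 5(a). For small $c_0$ this gives
$$
C\varepsilon^d\sum_{q\in Q(u)}\inf_{B(q,3\varepsilon)}|\nabla P|\ \ge\ (\theta-C\delta)\int|\nabla P|\ \ge\ \frac\theta2\int|\nabla P| .
$$
Hence, by (8),
$$
\sup_{|v|_w\le1}(Tv)(P)=\frac1L\sum_iw_i|\nabla P(z_i)|\ \ge\ \rho\,L^{d-1}\int|\nabla P|,\qquad\rho:=c_1\theta m. \tag{9}
$$
By duality, $T$ maps the closed unit ball of each fibre onto a set containing the closed ball of radius $\rho$ in $E^*$.

Next we bound the nonlinear terms. On the ball of radius $1/L$, the Hessian of $P\circ\exp_{z_i}$ is at most $C\phi(z_i)$, where $\phi(p')=\sup_{B(p',1/L)}(|\nabla P|+|\nabla^2P|)$. For $p\in B(q,\varepsilon)$ we have
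$$
\sup_{B(q,3\varepsilon)}\phi\le|\nabla P(p)|+3P^\sharp(p).
$$
Thus (8) and Lemma 5(a) give $\sum_iw_i\phi(z_i)\le CmL^{d+1}\int|\nabla P|$. Since $w_i^2\le w_i$, it follows that
$$
\|\Phi(v')-\Phi(v)-T(v'-v)\|\le C_2m\beta\,|v'-v|_w\quad\text{if }|v|_w,|v'|_w\le\beta\le1. \tag{10}
$$

*Step 3: correction.* Put $\beta=4\eta/\rho=4C_1\delta^d/(c_1\theta)$. Since $\delta^d\le c_0^2\theta^2$, we can fix $c_0=c_0(M)$ so small that
$$
\beta\le\tfrac12,\qquad C_2m\beta\le\rho/4 .
$$

For every continuous $e:K\to E^*$ there is a continuous section $\xi$ with $T\xi=e$ and $|\xi|_w\le2\|e\|/\rho$ pointwise. Indeed, at a point where $e\ne0$, (9) provides a solution of norm at most $\|e\|/\rho$. Since $T$ is a surjective bundle map, this extends to a local solution satisfying the required bound. Patch these solutions by a partition of unity on $\{e\neq0\}$, and extend by zero.

We now use the iteration of Graves [Gr]. Let $v^0=0$ and $v^{l+1}=v^l+\xi^l$, where $\xi^l$ is such a section for $e=-\Phi(v^l)$. By (6), (10) and induction,
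$$
\|\Phi(v^l)\|\le2^{-l}\eta,\qquad|\xi^l|_w\le2^{1-l}\eta/\rho,\qquad|v^l|_w\le\beta .
$$
The $v^l$ converge uniformly to a continuous section $v$ with $\Phi(v)=0$. On $A$ we have $\Phi(0)=0$, so $v=0$ there. The maps $(\exp_{z_i}\lambda v_i)_i$, for $0\le\lambda\le1$, give a homotopy relative to $A$ from $z$ to a family of designs.

It remains to prove transversality. The Hessian bound used for (10) gives $\|d\Phi_v-T\|\le\rho/4$. By Lemma 5(a), omitting two indices $i,j$ from the sum in (9) reduces $\rho$ by at most $C$. Since $\rho\ge c_1c_0^{-d}$, we may assume that this loss is at most $\rho/2$. The differential of the design equations therefore remains onto when $x_i$ and $x_j$ are held fixed. Hence $\operatorname{Des}^N_L$ is locally a submanifold, and its projection to $(x_i,x_j)$ is a submersion. ∎

On spheres and tori, Theorem 3 with $\theta<1$ also applies to designs which may have large holes.

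**Example 1.** Let $M=S^d$ and $0<\sigma\le1$. Call $x$ *$\sigma$-separated* if $\operatorname{dist}(x_i,x_j)\ge\sigma N^{-1/d}$ for $i\ne j$. We claim the following.

*If $N\ge C(d,\sigma)(k+1)t^d$, the conclusion of Theorem 2(ii) holds for all families of $\sigma$-separated $t$-designs. In particular, for $N\ge C(d,\sigma)t^d$, any two $\sigma$-separated $t$-designs are joined by a path of $t$-designs with distinct points.*

To see this, let $x$ be such a design, and let $N^{-1/d}\le\varepsilon\le1/L$. Cover $B(p,R/L)$ by the balls of radius $\varepsilon/2$ centred at a maximal $(\varepsilon/2)$-separated subset. There are at most $C(\varepsilon L)^{-d}$ of them, and each contains at most $C\sigma^{-d}N\varepsilon^d$ points. By Proposition 1, at least $c\sigma^d(\varepsilon L)^{-d}$ of them contain at least $cN\varepsilon^d$ points each. Suppose that $\varepsilon=c_0\theta/L$ and $cN\varepsilon^d\ge C_0(k+1)$. Then these balls lie in $\Omega(x)$, and so
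$$
\mu\big(\Omega(x)\cap B(p,(R+1)/L)\big)\ge c\sigma^dL^{-d}\quad\text{for every }p. \tag{11}
$$
This bound does not depend on $\theta$.

The Logvinenko–Sereda theorem for spheres [MO] says that a set $\Omega$ satisfying (11) obeys $\int_\Omega|P|\ge\theta'\int|P|$ for all $P\in E$, with $\theta'=\theta'(d,\sigma)>0$. It is stated there for a sequence of sets indexed by the degree. Uniformity follows by taking a nearly worst set in each degree, since in a fixed degree a positive bound holds by compactness and analyticity.

There are finitely many Killing fields $V_\alpha$ with $|\nabla P|^2=\sum(V_\alpha P)^2$, and each $V_\alpha P$ belongs to $E$. Applying the inequality to these functions gives $\int_\Omega|\nabla P|\ge\theta\int|\nabla P|$ for some $\theta=\theta(d,\sigma)\in(0,1]$. With this $\theta$, all the conditions on $N$ hold when $C(d,\sigma)$ is large. Thus $x$ is $(k,\theta)$-ample, and Theorem 3 proves the claim.

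**Example 2.** Let $M$ be a flat torus. After rescaling, a periodic box of this shape with a stealthy potential corresponds to a value of $L$ proportional to the size of the box times the cutoff wave number. The ground states form $\operatorname{Des}^N_L$, and the parameter of [TZS] is $\chi=\dim E/(2d(N-1))$. When $E\ne0$, this is comparable to $L^d/N$.

By Theorem 2(i) and its proof, the map $H_i(\operatorname{Des}^N_L)\to H_i(M^N)$ is onto for $i+1\le c/\chi$. For large $L$ it fails to be onto for some $i\le C/\chi$.

The argument of Example 1 also applies, with the Logvinenko–Sereda theorem for tori [EV] in place of [MO]. Hence, for every prescribed packing fraction, there is $\chi_0>0$ such that for $\chi<\chi_0$ all ground states which are hard-sphere packings of at least that fraction lie in one path component of $\operatorname{Des}^N_L$. The number $\chi_0$ is independent of the size of the system.

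We have not proved that the whole of $\operatorname{Des}^N_L$ is connected for large $N/L^d$. Every design has covering radius at most $R/L$, and all designs with covering radius at most $c/L$ lie in one component. Any other component must consist of designs between these two bounds, and by Theorem 2(iii) it merges with the first after one stabilization. We do not know whether such components occur. Our constants are also not explicit, so the results say nothing about values of $\chi$ near $\frac12$.

**References**

[Ba] E. Bannai, *Rigid spherical t-designs and a theorem of Y. Hong*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).

[BF] J. Beck and T. Fiala, *"Integer-making" theorems*, Discrete Appl. Math. 3 (1981).

[BRV1] A. Bondarenko, D. Radchenko and M. Viazovska, *Optimal asymptotic bounds for spherical designs*, Ann. of Math. 178 (2013).

[BRV2] A. Bondarenko, D. Radchenko and M. Viazovska, *Well-separated spherical designs*, Constr. Approx. 41 (2015).

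[CMS] J. Cahill, D. Mixon and N. Strawn, *Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames*, SIAM J. Appl. Algebra Geom. 1 (2017).

[CNS] A. Caine, T. Needham and C. Shonkwiler, *Optimization and the topology of spaces of Parseval frames*, preprint (2025).

[DGS] P. Delsarte, J.-M. Goethals and J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977).

[DS] K. Dykema and N. Strawn, *Manifold structure of spaces of spherical tight frames*, arXiv:math/0307367.

[EV] M. Egidi and I. Veselić, *Scale-free unique continuation estimates and Logvinenko–Sereda theorems on the torus*, Ann. Henri Poincaré 21 (2020).

[FS] M. Farber and D. Schütz, *Homology of planar polygon spaces*, Geom. Dedicata 125 (2007).

[GG] B. Gariboldi and G. Gigante, *Optimal asymptotic bounds for designs on manifolds*, Anal. PDE 14 (2021).

[GL] S. Ghosh and J. L. Lebowitz, *Generalized stealthy hyperuniform processes: maximal rigidity and the bounded holes conjecture*, Comm. Math. Phys. 363 (2018).

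[GM] D. Geller and A. Mayeli, *Continuous wavelets on compact manifolds*, Math. Z. 262 (2009).

[Gr] L. M. Graves, *Some mapping theorems*, Duke Math. J. 17 (1950).

[Ka] Y. Kamio, *The bounds of rigid sphere design*, arXiv:2403.15514.

[Ma] F. Martelli, *Existence and uniqueness of nearest stealthy hyperuniform configurations from random initial conditions*, arXiv:2609.22365.

[MO] J. Marzo and J. Ortega-Cerdà, *Equivalent norms for polynomials on the sphere*, Int. Math. Res. Not. (2008).

[NS] T. Needham and C. Shonkwiler, *Symplectic geometry and connectivity of spaces of frames*, Adv. Comput. Math. 47 (2021).

[Re] M. Reimer, *Hyperinterpolation on the sphere at the minimal projection order*, J. Approx. Theory 104 (2000).

[Se] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979).

[TZS] S. Torquato, G. Zhang and F. H. Stillinger, *Ensemble theory for stealthy hyperuniform disordered ground states*, Phys. Rev. X 5 (2015), 021020.

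[Yu] V. A. Yudin, *Covering a sphere and extremal properties of orthogonal polynomials*, Discrete Math. Appl. 5 (1995).
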